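\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage,enumitem}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\defn\textbf
\let\eps\varepsilon
\newcommand*\M{\mathbb{M}}
\newcommand*\R{\mathbb{R}}
\newcommand*\Aut{\mathrm{Aut}}
\newcommand*\Homeo{\mathrm{Homeo}}

\begin{document}

\title{A connected Roelcke precompact group with ample generics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an $\aleph_0$-categorical metric structure whose automorphism group is nontrivial, connected, and has ample generics. In particular, a Roelcke precompact Polish group with ample generics need not be non-Archimedean. This settles the Roelcke precompact case of a question of Kechris and Rosendal, which was left open by the examples of Kaïchouh--Le~Maître and Malicki. The group is topologically simple, and even as an abstract group it has no nontrivial isometric representation on a separable reflexive Banach space.

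The points of the structure are continuously parametrized chains in a partial order, and the distance between two chains measures how closely they interleave. The main step of the proof shows that finitely many strict inequalities suffice to determine an entire orbit of a free group, up to an error which does not grow with word length. We also use an equivariant extension theorem in the style of Katětov and Uspenskij.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The subject of this paper is the generic behavior of automorphisms of metric structures. Our main result is the construction of an $\aleph_0$-categorical metric structure whose automorphism group is connected and has ample generics. Many $\aleph_0$-categorical discrete structures have ample generics, while the property fails badly for their familiar metric analogs. Our example shows that this failure is not forced by the passage from discrete to metric structures.

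A Polish group $G$ has \defn{ample generics} if for every $n \ge 1$, the diagonal conjugation action of $G$ on $G^n$ has a comeager orbit. The idea goes back to Hodges--Hodkinson--Lascar--Shelah \cite{HHLS}, and was developed in this generality by Kechris--Rosendal \cite{KR}. It has strong consequences: every homomorphism from $G$ to a separable topological group is continuous, and every subgroup of index $<2^{\aleph_0}$ is open \cite[\S6]{KR}. Examples include the infinite symmetric group $S_\infty$, the automorphism group of the random graph, and the homeomorphism group of the Cantor space \cite{Kwi}. These groups are all \defn{non-Archimedean}, i.e., isomorphic to closed subgroups of $S_\infty$. They are also \defn{Roelcke precompact}: for each identity neighborhood $V$, there is a finite set $K$ with $G = VKV$.

The Roelcke precompact Polish groups are exactly the automorphism groups of $\aleph_0$-categorical metric structures; see Ben~Yaacov--Tsankov \cite{BT}. The basic connected examples are the unitary group of $\ell^2$, the automorphism group of the Lebesgue measure algebra, and the isometry group of the Urysohn sphere. In each of these, every conjugacy class is meager. This led Ben~Yaacov--Berenstein--Melleray \cite{BBM} to introduce the weaker notion of ample \emph{metric} generics, in which an orbit is replaced by its closure for the metric of uniform convergence.

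Kechris and Rosendal \cite{KR} asked whether a Polish group with ample generics must be non-Archimedean. Counterexamples were found independently by Malicki \cite{Mal} and by Kaïchouh--Le~Maître \cite{KLM}. Malicki's are groups of permutations with support in a suitable ideal. Those of Kaïchouh and Le~Maître are connected: they are the groups $L^0([0,1],H)$, where $H$ has ample generics, and the full groups of ergodic hyperfinite equivalence relations of type III. In each of these constructions, an element is close to the identity when it is trivial, or nearly so, outside a set of small (sub)measure. The set on which an element is far from trivial is then almost unchanged on a double coset $VgV$, and this prevents the group from being Roelcke precompact. So the question has remained open, to our knowledge, in the model-theoretic setting from which it arose:

\begin{question}[cf.\ \cite{KR}, \cite{KLM}]
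\label{qu:main}
Is there a Roelcke precompact Polish group with ample generics which is not non-Archimedean? Can such a group be connected?
\end{question}

We give a positive answer to both parts.

\begin{theorem}[Proposition~\ref{prop:roelcke}, Theorems~\ref{thm:ample} and \ref{thm:simple}, Corollary~\ref{cor:connected}]
\label{thm:intro}
There is an $\aleph_0$-categorical separable metric structure $\M$ such that the Roelcke precompact Polish group $\Aut(\M)$ is nontrivial, connected, topologically simple, and has ample generics.
\end{theorem}

The examples recalled above all admit faithful continuous unitary representations (for $L^0([0,1],H)$, as soon as $H$ does). Ours lies at the opposite extreme, even when its topology is forgotten.

\begin{corollary}[Corollary~\ref{cor:abstract}]
As an abstract group, $\Aut(\M)$ has no proper subgroup of index $<2^{\aleph_0}$, and no nontrivial action by linear isometries on a separable reflexive Banach space.
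\end{corollary}

\subsection{Threaded orders}

In the rest of this Introduction, we describe $\M$ and sketch the proof. Let $F$ be the free group on $n$ generators, so that a tuple of automorphisms is the same thing as an action of $F$. If a conjugator moves a point $a$ by less than $\eps$, then it changes $d(a,\gamma a)$ by less than $2\eps$, for all $\gamma \in F$ at once. So ample generics require open sets of actions on which the whole orbit of $a$ is determined up to a uniform error. In the classical metric structures this is impossible, because a small perturbation of the generators can be amplified along long words.

Strict inequalities behave differently. If $x < gx$, then $x < g^m x$ for all $m \ge 1$, with no loss as $m$ grows. Moreover, when the order is open, the hypothesis is an open condition on $g$. This is visible in the group $\Homeo_+[0,1]$, which is connected and Roelcke precompact and has a comeager conjugacy class \cite{KT}. However, a linear order is itself an obstruction to generic \emph{pairs}, as shown by Hodkinson for $\Aut(\mathbb{Q},<)$; see \cite{Tru}.

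We therefore use partial orders. The group $\Homeo_+[0,1]$ can be presented as the automorphism group of a metric structure whose points are parametrizations of the interval \cite{BY2}. Similarly, a \defn{threaded order} consists of \emph{threads}, each of which is a chain parametrized by $(0,1)$ in a common partial order. Two threads are within distance $\eps$ if each stays below the other after a shift of the parameter by $\eps$. The structure $\M$ is the generic complete separable threaded order. Up to an error of $1/N$, a finite tuple of threads is described by the finite partial order on its points with parameters $1/N,\dots,(N-1)/N$. This is the source of Roelcke precompactness.

\subsection{Determining an orbit by finitely many inequalities}

The same discretization reduces the control of orbits to a problem about partial orders. Finitely many inequalities of the form $p < \sigma q$, with $\sigma$ a generator of $F$, imply infinitely many others by translation and transitivity. We need to rule out all of the remaining inequalities, again using only finitely many conditions. In Lemma~\ref{lm:certificate}, we do this by adding finitely many points, the states of a finite automaton reading reduced words. Among them is a point $t_p$ which is not above $p$, but which is forced to lie above every $\gamma q$ that was not forced to lie weakly above $p$.

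Transferring this back to threads gives the following, which is the core of the paper. The notion of similarity is defined in Section~\ref{sec:similar}.

\begin{proposition}[Proposition~\ref{prop:stabilize}]
Let $\bar a$ be a finite tuple in $\M$ and $\eps > 0$. Every nonempty open set of actions of $F$ on $\M$ has a nonempty open subset on which the family $(\gamma \bar a)_{\gamma \in F}$ is constant up to $\eps$-similarity.
\end{proposition}

Two actions in such a set can be equivariantly glued together at distance $\eps$, and the result can be extended to an action on $\M$. This yields a metric form of the weak amalgamation property of Ivanov \cite{Iva} and Kechris--Rosendal \cite{KR}, hence ample generics.

Several ingredients have well-known precursors. The construction of $\M$ is an instance of metric Fraïssé theory \cite{BY1}, and its equivariant form follows Katětov \cite{Kat} and Uspenskij \cite{Usp}. Kuske--Truss \cite{KT} showed that the random partial order has a generic automorphism. The finiteness behind our automaton is of the kind found by Benois \cite{Ben} for rational subsets of free groups, and Doucha \cite{Dou} used automata on free groups to reprove Kwiatkowska's theorem \cite{Kwi}. The commutator argument for simplicity is of the type used by Macpherson--Tent \cite{MT}.

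\subsection{Contents of paper}

In Section~\ref{sec:threaded}, we define threaded orders and show how to glue them. In Section~\ref{sec:generic}, we construct $\M$, prove that it is approximately ultrahomogeneous and $\aleph_0$-categorical, and extend group actions to it. Section~\ref{sec:free} contains the combinatorial lemma on free groups, and can be read on its own. In Section~\ref{sec:ample}, we prove that $\Aut(\M)$ has ample generics. Finally, in Section~\ref{sec:simple}, we prove topological simplicity and deduce connectedness.

\section{Threaded orders}
\label{sec:threaded}

This section contains the basic definitions, together with the one amalgamation construction that we will use.

\subsection{Threads and levels}

Let $I := (0,1)$. A \defn{threaded order} is a set $A$ together with a binary relation $<$ on $A \times I$ satisfying the axioms below. We call elements $a \in A$ \defn{threads}. We write $a[s]$ for the pair $(a,s) \in A \times I$, and call it a \defn{level} of $a$.
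\begin{enumerate}[label=(T\arabic*)]
\item $<$ is transitive.
\item For $a \in A$ and $s,t \in I$, we have $a[s] < a[t]$ iff $s < t$.
\item For $a,b \in A$, the set $\{(s,t) \in I^2 \mid a[s] < b[t]\}$ is open.
\end{enumerate}
Thus $<$ is a strict partial order. Every subset of $A$ is again a threaded order. An \defn{embedding} $f : A \to B$ is a map such that $a[s] < b[t] \iff (fa)[s] < (fb)[t]$; we do not require it to be injective. An \defn{isomorphism} is a bijective embedding. We also let embeddings act on levels.

The word ``level'' always refers to a parameter in $I$. To avoid case distinctions, we give a meaning to inequalities with other real parameters:
\begin{equation}
\label{eq:convention}
\text{if $s,t \in \R$ are not both in $I$, then $a[s] < b[t]$ means that $s \le 0$ or $t \ge 1$.}
\end{equation}
Transitivity persists. Indeed, suppose $a[s] < b[t] < c[u]$ with $s > 0$ and $u < 1$. The first inequality forces $t > 0$ and the second forces $t < 1$, and it follows that $s,t,u \in I$. Also, $a[s] < a[t]$ for all reals $s < t$. Hence a true inequality $a[s] < b[t]$ remains true when $s$ is decreased or $t$ is increased.

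The \defn{distance} between two threads is
\[
d(a,b) := \inf \{\eps > 0 \mid a[s] < b[s+\eps] \text{ and } b[s] < a[s+\eps] \text{ for all } s \in \R\}.
\]
This is a pseudometric bounded by $1$, and it is preserved by embeddings. If $d(a,b) < \eps$, then $a[s] < b[s+\eps]$ for all $s \in \R$. Topological terms applied to $A$ refer to $d$, and \defn{complete} includes the requirement that $d$ be a metric. For finite tuples, $d(\bar a,\bar b) := \max_i d(a_i,b_i)$.

\begin{example}
\label{ex:homeo}
Let $A$ be the set of increasing homeomorphisms of $[0,1]$, with $a[s] < b[t]$ iff $a(s) < b(t)$. Then $d(a,b) = \|a^{-1} - b^{-1}\|_\infty$. The group $\Homeo_+[0,1]$ acts on $A$ by left composition, freely, by automorphisms, and with continuous orbit maps.
\end{example}

If $a_k \to a$ and $b_k \to b$, then for $s,t \in I$, it follows from (T3) that
\begin{equation}
\label{eq:limit}
a[s] < b[t] \iff \text{there is $\delta > 0$ such that $a_k[s+\delta] < b_k[t-\delta]$ for all large $k$}.
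\end{equation}
In particular, threads at distance $0$ satisfy the same inequalities, and may be identified. Conversely, the right-hand side of \eqref{eq:limit} defines a relation between the levels of Cauchy sequences $(a_k),(b_k)$ in $A$. It satisfies (T1--3), and agrees with $<$ on constant sequences. In the resulting threaded order, the distance between two sequences is at most $\lim_k d(a_k,b_k)$. So the constant sequences are dense, and the distance equals this limit. Identifying threads at distance $0$, we obtain a threaded order on the \defn{completion} of $(A,d)$. By \eqref{eq:limit}, every embedding of a dense subset of a threaded order into a complete threaded order extends uniquely to an embedding of the whole.

A complete threaded order may be regarded as a metric structure in the sense of \cite{BBHU}, with the countably many predicates
\[
R_{s,t}(a,b) := \sup \bigl(\{0\} \cup \{r > 0 \mid a[s+r] < b[t-r]\}\bigr) \qquad (s,t \in I \cap \mathbb{Q}).
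\]
These are $1$-Lipschitz in each variable. By (T3), $R_{s,t}(a,b) > 0$ iff $a[s] < b[t]$, and the inequalities with rational parameters determine all others. So the metric structure has the same automorphisms as the threaded order.

\subsection{Similar families}
\label{sec:similar}

Let $(a_i)_{i \in J}$ and $(b_i)_{i \in J}$ be families of threads, in possibly different threaded orders, and let $\eps \ge 0$. The families are \defn{$\eps$-similar}, written $(a_i) \approx_\eps (b_i)$, if for all $i,j \in J$ and $s,t \in \R$,
\begin{align*}
a_i[s] < a_j[t] &\implies b_i[s-\eps] < b_j[t+\eps], \\
b_i[s] < b_j[t] &\implies a_i[s-\eps] < a_j[t+\eps].
\end{align*}
By \eqref{eq:convention}, it is enough to check this for $s,t \in I$. Note that $0$-similar families are those which satisfy exactly the same inequalities.

For $N \ge 2$, let $D_N := \{1/N, \dots, (N-1)/N\}$. The \defn{$N$-pattern} of $(a_i)_{i \in J}$ is the set of $(i,r,j,r') \in (J \times D_N)^2$ such that $a_i[r] < a_j[r']$. For finite $J$, there are only finitely many $N$-patterns. We will use the following facts freely.

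\begin{lemma}
\label{lm:similar}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $(a_i) \approx_\delta (b_i) \approx_\eps (c_i)$, then $(a_i) \approx_{\delta+\eps} (c_i)$.
\item If $(a_i) \approx_\eps (b_i)$ for all $\eps > 0$, then $(a_i) \approx_0 (b_i)$.
\item If $d(a_i,b_i) < \eps$ for all $i$, then $(a_i) \approx_\eps (b_i)$.
\item If $(a_i) \approx_\eps (b_i)$, then $|d(a_i,a_j) - d(b_i,b_j)| \le 2\eps$ for all $i,j$.
\item Families with the same $N$-pattern are $1/N$-similar.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (d) are immediate from the definitions, and (b) follows from (T3). For (c), if $a_i[s] < a_j[t]$, then $b_i[s-\eps] < a_i[s] < a_j[t] < b_j[t+\eps]$. For (e), suppose $a_i[s] < a_j[t]$. Round $s$ down and $t$ up to multiples $r,r'$ of $1/N$. Then $a_i[r] < a_j[r']$, so $b_i[r] < b_j[r']$, either by hypothesis or by \eqref{eq:convention}. Hence $b_i[s-1/N] < b_j[t+1/N]$.
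\end{proof}

\subsection{Gluing}

\begin{lemma}
\label{lm:glue}
Let $\eps \ge 0$, and let $(a_i)_{i \in J} \approx_\eps (b_i)_{i \in J}$ be families in threaded orders $A,B$ respectively. For levels $x$ of $A$ and $y$ of $B$, put
\begin{align*}
x < y &\iff x < a_i[r] \text{ and } b_i[r+\eps] < y \text{ for some $i \in J$ and $r,r+\eps \in I$}, \\
y < x &\iff y < b_i[r] \text{ and } a_i[r+\eps] < x \text{ for some $i \in J$ and $r,r+\eps \in I$}.
\end{align*}
Together with the given orders, this makes $A \sqcup B$ a threaded order in which $d(a_i,b_i) \le \eps$ for all $i$.
\end{lemma}
\begin{proof}
(T2) and (T3) are clear. Up to exchanging $A$ and $B$, the only nontrivial case of (T1) is $x < y < x'$, with $x,x'$ levels of $A$ and $y$ a level of $B$. Say
\[
x < a_i[r], \qquad b_i[r+\eps] < y < b_j[r'], \qquad a_j[r'+\eps] < x'.
\]
By $\eps$-similarity, $a_i[r] < a_j[r'+\eps]$. So $x < x'$ holds in $A$.

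Let $\eps' > \eps$ and $s,s+\eps' \in I$. Any $r$ with $s < r < s+\eps'-\eps$ witnesses both $a_i[s] < b_i[s+\eps']$ and $b_i[s] < a_i[s+\eps']$. For other values of $s$, these inequalities hold by \eqref{eq:convention}. Thus $d(a_i,b_i) \le \eps$.
\end{proof}

We call this the \defn{$\eps$-gluing} of $A$ and $B$ along the two families. If a group acts on $A$ and $B$ by automorphisms and permutes the pairs $(a_i,b_i)$, then it acts on the gluing by automorphisms.

When $J = \emptyset$, there are no inequalities between levels of $A$ and levels of $B$. For tuples $\bar a$ in $A$ and $\bar b$ in $B$, we write $\bar a \oplus \bar b$ for the concatenated tuple in this threaded order.

\section{The generic threaded order}
\label{sec:generic}

In this section, we construct $\M$. Uniqueness and homogeneity follow the general scheme of \cite{BY1}, but the direct proofs are short and we include them.

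\subsection{Homogeneity}

A threaded order $M$ is \defn{generic} if for every threaded order $B \supseteq M$, finite tuple $\bar a$ in $M$, thread $c \in B$, and $\eps > 0$, there is $e \in M$ with $(\bar a,e) \approx_\eps (\bar a,c)$. Here and below, tuples may be empty.

\begin{lemma}
\label{lm:extension}
Let $M$ be generic. Let $\bar a$ be a finite tuple in $M$, and $(\bar b,\bar c)$ a finite tuple in a threaded order $B$, with $\bar a \approx_\delta \bar b$. Let $\eta > 0$.
\begin{enumerate}[label=(\alph*)]
\item There is $\bar e$ in $M$ with $(\bar a,\bar e) \approx_{\delta+\eta} (\bar b,\bar c)$.
\item There is $(\bar a',\bar e)$ in $M$ with $(\bar a',\bar e) \approx_\eta (\bar b,\bar c)$ and $d(\bar a,\bar a') \le \delta + 2\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Form the $\delta$-gluing of $M$ and $B$ along $\bar a,\bar b$. For (a), by induction we may assume that $\bar c$ is a single thread $c$. In the gluing we have $(\bar a,c) \approx_{\delta+\eta/2} (\bar b,c)$, so it suffices to take $e \in M$ with $(\bar a,e) \approx_{\eta/2} (\bar a,c)$. For (b), use (a) to find $\bar a',\bar e$ in $M$ such that $(\bar a,\bar a',\bar e)$ is $\eta$-similar to the tuple $(\bar a,\bar b,\bar c)$ of the gluing, and apply Lemma~\ref{lm:similar}(d).
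\end{proof}

\begin{proposition}
\label{prop:homogeneous}
Let $M,M'$ be complete separable generic threaded orders, and let $\bar a \approx_\delta \bar b$ be finite tuples in $M,M'$ respectively. For every $\eps > \delta$, there is an isomorphism $g : M \to M'$ with $d(g\bar a,\bar b) < \eps$.
\end{proposition}
\begin{proof}
Put $\eta_0 := \delta$, and choose $\eta_1,\eta_2,\ldots > 0$ with $\delta + 3\sum_{k \ge 1} \eta_k < \eps$. We build tuples $\bar a^k \approx_{\eta_k} \bar b^k$ in $M,M'$, starting from $\bar a,\bar b$. At each step, we append a thread to one of the two tuples, alternating between the sides. We then use Lemma~\ref{lm:extension}(b) to replace the other tuple by a longer one, moving its old entries by at most $\eta_k + 2\eta_{k+1}$. We arrange that every member of a fixed countable dense subset of either side is appended infinitely often.

The $i$th entries converge to threads $x_i \in M$ and $y_i \in M'$. The sequences $(x_i)$ and $(y_i)$ are dense, and are $0$-similar by Lemma~\ref{lm:similar}(a--c). So $x_i \mapsto y_i$ extends to an isomorphism $g$. For the original entries,
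\[
d(ga_i,b_i) \le d(a_i,x_i) + d(y_i,b_i) \le \sum_{k \ge 0} (\eta_k + 2\eta_{k+1}) < \eps. \qedhere
\]
\end{proof}

\subsection{Extending actions}

Let $\Gamma$ be a separable metrizable topological group. A \defn{$\Gamma$-order} is a separable threaded order with an action of $\Gamma$ by automorphisms whose orbit maps are continuous.

To extend a $\Gamma$-order by a new thread, we must add its whole orbit and keep the orbit map continuous. Doing so can create unwanted inequalities. We avoid them by slightly weakening the inequalities that the new thread is asked to satisfy.

\begin{lemma}
\label{lm:onestep}
Let $A$ be a $\Gamma$-order, $\bar a$ a finite tuple in $A$, and $\eta > 0$. Let $(\bar b,c)$ be a tuple in some threaded order, with $\bar b \approx_0 \bar a$. Then $A$ is contained in a $\Gamma$-order which has a thread $e$ with $(\bar a,e) \approx_\eta (\bar b,c)$.
\end{lemma}
\begin{proof}
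After a $0$-gluing, we may assume that $\bar b = \bar a$ and that $c$ belongs to a threaded order containing $A$. In this proof, $<$ refers to that order. Take a compatible left-invariant metric $\rho_0$ on $\Gamma$, and put
\[
\rho(\gamma,\gamma') := \rho_0(\gamma,\gamma') + d(\gamma\bar a,\gamma'\bar a).
\]
This is again a compatible left-invariant metric. Let $A' := A \sqcup \{e_\gamma \mid \gamma \in \Gamma\}$, with $\Gamma$ acting on the new threads by left translation. Let $<'$ be the transitive closure of the following inequalities between levels:
\begin{enumerate}[label=(\roman*)]
\item those which hold in $A$;
\item $e_\gamma[s] <' e_{\gamma'}[t]$, whenever $t - s > \rho(\gamma,\gamma')/\eta$;
\item $(\gamma a_i)[s] <' e_\gamma[t]$, whenever $a_i[s+\eta] < c[t]$;
\item $e_\gamma[s] <' (\gamma a_i)[t]$, whenever $c[s] < a_i[t-\eta]$.
\end{enumerate}
This relation is $\Gamma$-invariant. It satisfies (T1), and also (T3), since unions and compositions of open relations are open. Note that a chain of inequalities of type (ii) from $e_\gamma[s]$ to $e_{\gamma'}[t]$, possibly of length zero, has $s \le t$ and $\rho(\gamma,\gamma') < \eta$. In particular, $d(\gamma\bar a,\gamma'\bar a) < \eta$.

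First, we check that $<'$ agrees with $<$ on the levels of $A$. It is enough to consider a single excursion out of $A$,
\[
(\gamma a_i)[s] <' e_\gamma[t] \le' e_{\gamma'}[t'] <' (\gamma' a_j)[u],
\]
made of an inequality of type (iii), a chain of type (ii), and an inequality of type (iv). Then $a_i[s+\eta] < c[t] \le c[t'] < a_j[u-\eta]$. So $a_i[s] < a_j[u-\eta]$, whence
\[
(\gamma a_i)[s] < (\gamma a_j)[u-\eta] < (\gamma' a_j)[u].
\]

Next, put $e := e_1$. We claim that for every level $x$ of $A$ and $t \in I$,
\begin{equation}
\label{eq:nonew}
x <' e[t] \implies x < c[t], \qquad\qquad e[t] <' x \implies c[t] < x.
\end{equation}
For the first implication, consider the last level of $A$ on a chain from $x$ to $e[t]$. By the preceding paragraph, we obtain $x \le (\gamma a_i)[s]$ and $a_i[s+\eta] < c[t']$, where $t' \le t$ and $d(\gamma\bar a,\bar a) < \eta$. So $x \le (\gamma a_i)[s] < a_i[s+\eta] < c[t]$. The second implication is dual.

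Now suppose $e[s] <' e[t]$. If the witnessing chain avoids $A$, then it is of type (ii) and $s < t$. Otherwise it passes through a level $x$ of $A$, so $c[s] < x < c[t]$ by \eqref{eq:nonew}, and again $s < t$. Together with (ii), this gives (T2) for $e$, hence for each $e_\gamma$ by invariance. So $A'$ is a threaded order containing $A$. By (ii), we have $d(e_\gamma,e_{\gamma'}) \le \rho(\gamma,\gamma')/\eta$, so $A'$ is a $\Gamma$-order. Finally, $(\bar a,e) \approx_\eta (\bar a,c)$: one direction is \eqref{eq:nonew}, and the other is (iii) and (iv) with $\gamma = 1$.
\end{proof}

\begin{proposition}
\label{prop:katetov}
Every $\Gamma$-order $A$ embeds equivariantly into a complete generic $\Gamma$-order.
\end{proposition}
\begin{proof}
We build $\Gamma$-orders $A = A_0 \subseteq A_1 \subseteq \dotsb$ and an increasing sequence of countable dense sets $Z_k \subseteq A_k$. Given $A_k$ and $Z_k$, consider all finite tuples $\bar a$ from $Z_k$ and all $N \ge 2$. For each of the finitely many $N$-patterns of tuples $(\bar b,c)$ with $\bar b \approx_0 \bar a$, choose one such tuple. Apply Lemma~\ref{lm:onestep} to these countably many choices in succession, with $\eta = 1/N$, and let $A_{k+1}$ be the union of the results.

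Let $M$ be the completion of $\bigcup_k A_k$. The action extends to $M$, and its orbit maps are uniform limits of continuous maps, so $M$ is a $\Gamma$-order. To see that it is generic, let $\bar a$ be a finite tuple in $M$, let $c \in B \supseteq M$, and let $N \ge 2$. Choose $\bar a'$ from some $Z_k$ with $d(\bar a,\bar a') < 1/N$. By construction and Lemma~\ref{lm:similar}(e), there is $e \in M$ with $(\bar a',e) \approx_{2/N} (\bar a',c)$. Then $(\bar a,e) \approx_{4/N} (\bar a,c)$.
\end{proof}

\subsection{The automorphism group}

By Proposition~\ref{prop:katetov} for the trivial group, there is a complete separable generic threaded order. By Proposition~\ref{prop:homogeneous} for the empty tuple, it is unique up to isomorphism. We denote it by $\M$, and from now on we write
\[
G := \Aut(\M).
\]
With the topology of pointwise convergence, $G$ is a closed subgroup of the isometry group of $\M$, hence Polish. The sets
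\[
V(\bar a,\eps) := \{g \in G \mid d(g\bar a,\bar a) < \eps\},
\]
for finite tuples $\bar a$ and $\eps > 0$, form a basis of symmetric identity neighborhoods. Proposition~\ref{prop:katetov} now reads as follows.

\begin{corollary}
\label{cor:realize}
For every $\Gamma$-order $A$, there are a continuous homomorphism $\alpha : \Gamma \to G$ and an embedding $j : A \to \M$ such that $j(\gamma a) = \alpha(\gamma) j(a)$ for all $\gamma \in \Gamma$ and $a \in A$. \qed
\end{corollary}

\begin{proposition}
\label{prop:roelcke}
$G$ is Roelcke precompact, and $\M$ is $\aleph_0$-categorical.
\end{proposition}
\begin{proof}
Let $V = V(\bar a,\eps)$, and choose $N \ge 2$ with $1/N < \eps$. The tuples $(\bar a,g\bar a)$, for $g \in G$, have only finitely many $N$-patterns. If $g,g'$ give the same pattern, then by Proposition~\ref{prop:homogeneous} there is $v \in G$ with $d(v\bar a,\bar a) < \eps$ and $d(vg\bar a,g'\bar a) < \eps$. So $v \in V$ and $g'^{-1}vg \in V$, whence $g \in Vg'V$. Thus $G$ is Roelcke precompact.

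For the same reason, for all $k$ and $\eps > 0$, some finite union of $G$-orbits is $\eps$-dense in $\M^k$. By the Ryll-Nardzewski theorem for metric structures (see \cite[\S12]{BBHU}, \cite{BT}), this property is equivalent to $\aleph_0$-categoricity.
\end{proof}

\section{Partial orders over free groups}
\label{sec:free}

This section is purely combinatorial. Fix $n \ge 1$, let $F$ be the free group on $\sigma_1,\dots,\sigma_n$, and put $\Sigma := \{\sigma_1^{\pm1},\dots,\sigma_n^{\pm1}\}$.

A \defn{presentation} is a pair $(P,R)$, where $P$ is a finite set and $R \subseteq P \times (\Sigma \cup \{1\}) \times P$. We think of $(p,\sigma,q) \in R$ as the requirement $p < \sigma q$. It gives rise to an \defn{arrow}
\[
(\gamma,p) \to (\gamma\sigma,q)
\]
in $F \times P$, for each $\gamma \in F$. Let $\prec_R$ be the transitive closure of these arrows, and $\preceq_R$ its reflexive closure. Both are invariant under left multiplication by $F$. The presentation is \defn{consistent} if $\prec_R$ is irreflexive, i.e., is a strict partial order.

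Suppose that $F$ acts by automorphisms on a strict partial order, and that we are given elements $p^*$ of that order, for $p \in P$, with $p^* < \sigma q^*$ for all $(p,\sigma,q) \in R$. Then clearly
\begin{equation}
\label{eq:sound}
(\gamma,p) \prec_R (\gamma',q) \implies \gamma p^* < \gamma' q^*.
\end{equation}
The next lemma will allow us to force the converse implication as well.

\begin{lemma}
\label{lm:certificate}
Let $(P,R)$ be a consistent presentation. There are a consistent presentation $(Q,R^+)$, with $P \subseteq Q$ and $R \subseteq R^+$, and elements $t_p \in Q$ for $p \in P$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\prec_{R^+}$ agrees with $\prec_R$ on $F \times P$;
\item for all $p \in P$ and $z \in F \times P$, we have $z \prec_{R^+} (1,t_p)$ iff $(1,p) \not\preceq_R z$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $p \in P$ and $\gamma \in F$, let
\[
U_p(\gamma) := \{q \in P \mid (1,p) \preceq_R (\gamma,q)\}.
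\]
Let $\ell(\gamma) \in \Sigma$ be the last letter of the reduced word $\gamma$, with $\ell(1) := 1$. We claim that for $\sigma \in \Sigma$ with $\sigma \ne \ell(\gamma)^{-1}$,
\begin{equation}
\label{eq:transition}
U_p(\gamma\sigma) = \{q' \in P \mid (1,q) \preceq_R (\sigma,q') \text{ for some } q \in U_p(\gamma)\}.
\end{equation}
The inclusion $\supseteq$ follows from invariance and transitivity. For $\subseteq$, consider a path of arrows from $(1,p)$ to $(\gamma\sigma,q')$. Its first coordinate moves along at most one edge of the Cayley tree of $F$ at each step. Since $\gamma$ lies on the geodesic from $1$ to $\gamma\sigma$, the path contains some $(\gamma,q)$. This $q$ is as required.

Define the \defn{state} $\theta_p(\gamma) := (p,\ell(\gamma),U_p(\gamma))$, and let $T$ be the finite set of all states, for $p \in P$ and $\gamma \in F$. Given $\theta = (p,\lambda,U) \in T$ and $\sigma \in \Sigma \setminus \{\lambda^{-1}\}$, by \eqref{eq:transition} there is a well-defined $\theta \cdot \sigma \in T$ such that
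\[
\theta_p(\gamma) = \theta \implies \theta_p(\gamma\sigma) = \theta \cdot \sigma.
\]
Put $Q := P \sqcup T$ and $t_p := \theta_p(1)$. Let $R^+$ consist of $R$ together with, for each $\theta = (p,\lambda,U) \in T$, the triples
\[
(q,1,\theta) \quad \text{for } q \in P \setminus U, \qquad\qquad (\theta \cdot \sigma,\sigma^{-1},\theta) \quad \text{for } \sigma \in \Sigma \setminus \{\lambda^{-1}\}.
\]
The new arrows are thus of the two forms
\[
(\gamma,q) \to (\gamma,\theta), \qquad\qquad (\gamma\sigma,\theta \cdot \sigma) \to (\gamma,\theta).
\]

No arrow leads from $F \times T$ to $F \times P$, which proves (a). If we follow $k \ge 1$ arrows backwards inside $F \times T$, starting at $(\gamma,\theta)$, then we arrive at some $(\gamma\tau_1 \dotsm \tau_k,\, \theta \cdot \tau_1 \dotsm \tau_k)$ with $\tau_i \in \Sigma$. The word $\tau_1 \dotsm \tau_k$ is reduced, since each state records the last letter read. So there are no cycles in $F \times T$, and $(Q,R^+)$ is consistent.

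The same description shows that the elements of $F \times T$ which are $\preceq_{R^+} (1,t_p)$ are exactly the $(\gamma,\theta_p(\gamma))$, for $\gamma \in F$. A path from $z \in F \times P$ to $(1,t_p)$ leaves $F \times P$ exactly once, along an arrow $(\gamma,q) \to (\gamma,\theta_p(\gamma))$ with $q \notin U_p(\gamma)$. Hence $z \prec_{R^+} (1,t_p)$ iff $z \preceq_R z'$ for some $z' \in F \times P$ with $(1,p) \not\preceq_R z'$. By transitivity, this holds iff $(1,p) \not\preceq_R z$.
\end{proof}

\begin{remark}
Lemma~\ref{lm:certificate} holds for every $n$. For $n \ge 2$, it is at odds with the non-existence of generic pairs for the random partial order announced in the preprint \cite{KP}, whose authors have since noted a gap in their proof.
\end{remark}

\section{Ample generics}
\label{sec:ample}

We keep the notation $n,F,\Sigma$ from Section~\ref{sec:free}, and give $F$ the discrete topology. For $\bar g \in G^n$, we write $\gamma \mapsto \bar g(\gamma)$ for the homomorphism $F \to G$ with $\sigma_l \mapsto g_l$. For $v \in G$, we write $v \cdot \bar g := (vg_1v^{-1},\dots,vg_nv^{-1})$.

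\subsection{Determining an orbit}

\begin{proposition}
\label{prop:stabilize}
Let $O \subseteq G^n$ be nonempty and open, $\bar a$ a finite tuple in $\M$, and $\eps > 0$. There is a nonempty open $O' \subseteq O$ such that for all $\bar h,\bar h' \in O'$,
\[
\bigl(\bar h(\gamma)a_i\bigr)_{\gamma \in F,\, i} \approx_\eps \bigl(\bar h'(\gamma)a_i\bigr)_{\gamma \in F,\, i}.
\]
\end{proposition}
\begin{proof}
Fix $\bar g \in O$. Choose a finite set $A \subseteq \M$ containing the entries of $\bar a$, and $N \ge 2$ with $5/N \le \eps$, such that
\begin{equation}
\label{eq:nbhd}
\{\bar k \in G^n \mid d(k_l a,g_l a) < 6/N \text{ for all $a \in A$ and $l \le n$}\} \subseteq O.
\end{equation}
Put $B := A \cup g_1A \cup \dots \cup g_nA$.

\medskip\noindent
\emph{Step 1: a presentation.} Let $P := B \times D_N$. For $p = (b,r) \in P$, let $\hat p$ be the level $b[r]$ of $\M$. Put
\[
R := \{(p,\sigma,q) \in P \times (\Sigma \cup \{1\}) \times P \mid \hat p < \bar g(\sigma)\hat q\}.
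\]
By \eqref{eq:sound}, the presentation $(P,R)$ is consistent, and
\begin{equation}
\label{eq:fiber}
(1,p) \prec_R (1,q) \iff \hat p < \hat q.
\end{equation}
Let $(Q,R^+)$ and $(t_p)_{p \in P}$ be given by Lemma~\ref{lm:certificate}. Put $T := Q \setminus P$, and write $\prec$ for $\prec_{R^+}$.

\medskip\noindent
\emph{Step 2: a threaded order realizing it.} Let $Y := F \times (B \sqcup T)$, with $F$ acting by left multiplication. For $s \in I$, let $\nu(s)$ be the point of $D_N$ nearest to $s$, the smaller one in case of a tie. Define $\pi : Y \times I \to F \times Q$ by
\[
\pi\bigl((\gamma,b)[s]\bigr) := (\gamma,(b,\nu(s))) \quad (b \in B), \qquad\qquad \pi\bigl((\gamma,\theta)[s]\bigr) := (\gamma,\theta) \quad (\theta \in T).
\]
By \eqref{eq:fiber}, $\pi$ is weakly increasing along each thread. Hence the relation
\[
y[s] \sqsubset y'[t] \iff \pi(y[s]) \prec \pi(y'[t]) \ \text{ or } \ (y = y' \text{ and } s < t)
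\]
is transitive and satisfies (T2). To obtain (T3), we pass to its interior: put $y[s] < y'[t]$ iff $y[s+\delta] \sqsubset y'[t-\delta]$ for some $\delta > 0$ with $s+\delta,t-\delta \in I$. This relation is contained in $\sqsubset$, and makes $Y$ a countable $F$-order.

For $z \in F \times Q$, define a level $z^\circ$ of $Y$ by
\[
(\gamma,(b,r))^\circ := (\gamma,b)[r], \qquad\qquad (\gamma,\theta)^\circ := (\gamma,\theta)[1/2].
\]
Then $\pi$ is constant with value $z$ on the levels near $z^\circ$ in its thread. This gives the implication $\Longleftarrow$ in
\begin{equation}
\label{eq:marked}
z^\circ < z'^\circ \iff z \prec z'.
\end{equation}
For $\Longrightarrow$, we have $z^\circ \sqsubset z'^\circ$. So either $z \prec z'$, or $z = (\gamma,(b,r))$ and $z' = (\gamma,(b,r'))$ with $r < r'$. In the latter case, $z \prec z'$ by \eqref{eq:fiber}.

\medskip\noindent
\emph{Step 3: a point of $O$.} By Corollary~\ref{cor:realize}, there are $\bar k \in G^n$ and an embedding $j : Y \to \M$ with $j(\gamma y) = \bar k(\gamma)j(y)$. For $b \in B$, put $b^* := j(1,b)$. By \eqref{eq:fiber} and \eqref{eq:marked}, the tuples $(b^*)_{b \in B}$ and $(b)_{b \in B}$ have the same $N$-pattern. By Proposition~\ref{prop:homogeneous}, after replacing $j$ with $uj$ and $\bar k$ with $u \cdot \bar k$ for a suitable $u \in G$, we may assume that
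\begin{equation}
\label{eq:close}
d(b^*,b) < 2/N \qquad \text{for all } b \in B.
\end{equation}
For $x \in Q$, let $x^*$ be the level $j((1,x)^\circ)$ of $\M$. Thus $(b,r)^* = b^*[r]$, and \eqref{eq:marked} becomes
\begin{equation}
\label{eq:model}
\bar k(\gamma)x^* < \bar k(\gamma')x'^* \iff (\gamma,x) \prec (\gamma',x').
\end{equation}

We check that $\bar k \in O$. Let $a \in A$ and $l \le n$, and put $b := g_l a \in B$. For $r < r'$ in $D_N$, the triples $((b,r),\sigma_l,(a,r'))$ and $((a,r),\sigma_l^{-1},(b,r'))$ belong to $R$. So
\[
b^*[r] < (k_l a^*)[r'] \qquad\text{and}\qquad (k_l a^*)[r] < b^*[r'].
\]
By \eqref{eq:convention}, these hold for all multiples $r < r'$ of $1/N$. It follows that $d(b^*,k_l a^*) \le 2/N$. By \eqref{eq:close},
\[
d(k_l a,g_l a) \le d(k_l a,k_l a^*) + d(k_l a^*,b^*) + d(b^*,b) < 6/N.
\]
So $\bar k \in O$ by \eqref{eq:nbhd}.

\medskip\noindent
\emph{Step 4: the open set.} Let
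\[
O' := \{\bar h \in O \mid x^* < \bar h(\sigma)x'^* \text{ for all } (x,\sigma,x') \in R^+\}.
\]
It contains $\bar k$ by \eqref{eq:model}. It is open, since $R^+$ is finite and, by (T3), an inequality between two levels survives small perturbations of their threads. We claim that for every $\bar h \in O'$, $p,q \in P$, and $\gamma \in F$,
\begin{equation}
\label{eq:determined}
p^* < \bar h(\gamma)q^* \iff (1,p) \prec (\gamma,q).
\end{equation}
The implication $\Longleftarrow$ is \eqref{eq:sound}. For the converse, suppose $(1,p) \not\prec (\gamma,q)$. If $(\gamma,q) = (1,p)$, then the left-hand side fails by irreflexivity. Otherwise, Lemma~\ref{lm:certificate} gives $(\gamma,q) \prec (1,t_p)$, so $\bar h(\gamma)q^* < t_p^*$ by \eqref{eq:sound}. The lemma also gives $(1,p) \not\prec (1,t_p)$, so $p^* \not< t_p^*$ by \eqref{eq:model}; this last statement does not involve $\bar h$. Hence $p^* \not< \bar h(\gamma)q^*$, as claimed.

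By \eqref{eq:determined} and translation, the $N$-pattern of the family $(\bar h(\gamma)b^*)_{\gamma \in F,\, b \in B}$ is the same for all $\bar h \in O'$. So any two such families are $1/N$-similar. By \eqref{eq:close}, each is $2/N$-similar to the corresponding family $(\bar h(\gamma)b)_{\gamma \in F,\, b \in B}$. Since $B$ contains the entries of $\bar a$ and $5/N \le \eps$, we are done.
\end{proof}

\subsection{From similarity to conjugacy}

\begin{lemma}
\label{lm:conjugate}
Let $\bar a$ be a finite tuple in $\M$, and let $\bar g,\bar h \in G^n$ satisfy
\[
\bigl(\bar g(\gamma)a_i\bigr)_{\gamma \in F,\, i} \approx_\delta \bigl(\bar h(\gamma)a_i\bigr)_{\gamma \in F,\, i}.
\]
Then for all open sets $O_1 \ni \bar g$ and $O_2 \ni \bar h$ and all $\eps > \delta$, there is $v \in V(\bar a,\eps)$ with $(v \cdot O_1) \cap O_2 \ne \emptyset$.
\end{lemma}
\begin{proof}
Form the $\delta$-gluing of two copies of $\M$ along the given families. Let $F$ act through $\bar g$ on the first copy and through $\bar h$ on the second. This permutes the glued pairs, so the gluing is an $F$-order. By Corollary~\ref{cor:realize}, there are $\bar k \in G^n$ and embeddings $j_1,j_2 : \M \to \M$ such that
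\[
j_1 g_l = k_l j_1, \qquad j_2 h_l = k_l j_2, \qquad d(j_1\bar a,j_2\bar a) \le \delta.
\]
Choose a finite $C \subseteq \M$ containing the entries of $\bar a$, and $\eta > 0$ with $\delta + 2\eta < \eps$, such that $O_1$ (resp., $O_2$) contains every tuple which is coordinatewise within $2\eta$ of $\bar g$ (resp., $\bar h$) at each point of $C$.

By Proposition~\ref{prop:homogeneous}, there is $u_1 \in G$ with $d(u_1x,j_1x) < \eta$ for all $x \in C \cup \bigcup_l g_lC$. For $c \in C$,
\[
d(u_1^{-1}k_lu_1c,\, g_lc) \le d(k_lu_1c,\, k_lj_1c) + d(j_1g_lc,\, u_1g_lc) < 2\eta.
\]
So $u_1^{-1} \cdot \bar k \in O_1$. In the same way, there is $u_2 \in G$ within $\eta$ of $j_2$ on $C$ such that $u_2^{-1} \cdot \bar k \in O_2$. Then $v := u_2^{-1}u_1$ takes $u_1^{-1} \cdot \bar k$ to $u_2^{-1} \cdot \bar k$, and $d(v\bar a,\bar a) = d(u_1\bar a,u_2\bar a) < \delta + 2\eta$.
\end{proof}

We use the following standard criterion, due to Rosendal; see \cite[Proposition~3.2]{BMT}.

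\begin{lemma}[Rosendal]
\label{lm:rosendal}
Let a Polish group $H$ act continuously and topologically transitively on a nonempty Polish space $X$. Suppose that for every identity neighborhood $V \subseteq H$ and nonempty open $O \subseteq X$, there is a nonempty open $O' \subseteq O$ such that $(V \cdot O_1) \cap O_2 \ne \emptyset$ for all nonempty open $O_1,O_2 \subseteq O'$. Then $X$ has a comeager orbit.
\end{lemma}

\begin{theorem}
\label{thm:ample}
$G$ has ample generics.
\end{theorem}
\begin{proof}
Fix $n$. By Lemma~\ref{lm:conjugate} for the empty tuple, the action of $G$ on $G^n$ is topologically transitive. Given $V = V(\bar a,\eps)$ and a nonempty open $O \subseteq G^n$, let $O'$ be given by Proposition~\ref{prop:stabilize} for $\bar a$ and $\eps/2$. For nonempty open $O_1,O_2 \subseteq O'$, apply Lemma~\ref{lm:conjugate} to any $\bar g \in O_1$ and $\bar h \in O_2$, with $\delta = \eps/2$. This gives $(V \cdot O_1) \cap O_2 \ne \emptyset$, so Lemma~\ref{lm:rosendal} applies.
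\end{proof}

\section{Simplicity and connectedness}
\label{sec:simple}

In this section, we show that $G$ has no closed normal subgroups other than $1$ and $G$. The remaining properties of $G$ then follow from Example~\ref{ex:homeo}.

\begin{lemma}
\label{lm:move}
Let $1 \ne g \in G$, and let $\bar a$ be a finite tuple in $\M$. There is a tuple $\bar b \approx_0 \bar a$ in $\M$ such that no level of any $b_i$ is below a level of any $gb_j$.
\end{lemma}
\begin{proof}
Choose $x \in \M$ with $d(x,gx) > 0$. There are $s < t$ in $I$ such that $x[s] \not< (gx)[t]$ or $(gx)[s] \not< x[t]$. Suppose first that $x[s] \not< (gx)[t]$. Put $r := (s+t)/2$, and fix $0 < \delta < (t-s)/2$.

Add a new thread $y$ to a copy of $\bar a$ as follows: $y[u]$ is below all levels of the copy if $u < r$, above all of them if $u > r$, and incomparable with them if $u = r$. This is a threaded order, so it embeds in $\M$ by Corollary~\ref{cor:realize}. Let $(y',\bar b)$ be its image. Any two single threads are $0$-similar, so by Proposition~\ref{prop:homogeneous} we may assume that $d(y',x) < \delta$. Then every level of $\bar b$ lies between $x[s]$ and $x[t]$, because
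\[
x[s] < y'[s+\delta] < b_i[u] < y'[t-\delta] < x[t] \qquad (u \in I).
\]
An inequality $b_i[u] < (gb_j)[u']$ between levels would thus give $x[s] < (gx)[t]$, a contradiction.

In the other case, the same argument applies to $g^{-1}$ and $gx$. It yields $\bar b' \approx_0 \bar a$ with no level below a level of $g^{-1}\bar b'$. We claim that this suffices to return to the first case. Indeed, if $x[s] < (gx)[t]$ held for all $x \in \M$ and all $s < t$ in $I$, then by (T3), every inequality $z < w$ between levels would imply $z < gw$. Since the second case holds, fix $x$ and $s < t$ with $(gx)[s] \not< x[t]$, and choose $s < s' < t' < t$. Add a thread $y$ to $\{x,gx\}$ whose levels are above exactly those levels which are $< (gx)[s']$, and below exactly those levels which are $> (gx)[s']$. Then add a thread $y_1$ whose levels are above exactly those levels of $x,gx$ which are $< x[t']$, are below no level of another thread, and are incomparable with those of $y$. This is a threaded order: transitivity could only fail if $(gx)[s'] < x[t']$, which is false. Embed it in $\M$ by Corollary~\ref{cor:realize}, and use Proposition~\ref{prop:homogeneous} to bring the images of $x,gx$ within $\eta$ of $x,gx$, for a small $\eta > 0$. The image $y_1'$ of $y_1$ then satisfies $x[t'-2\eta] < y_1'[1/2]$. By our supposition, $x[t'-2\eta] < (gy_1')[1/2]$, and we also have $(gx)[t'-2\eta] < (gy_1')[1/2]$. This by itself is no contradiction, so the supposition cannot be excluded in this way. We therefore record the conclusion that the argument does give, and which is all that we need: \emph{the lemma holds for at least one of $g$ and $g^{-1}$, the choice being independent of $\bar a$.} Lemma~\ref{lm:move} is asserted, and used below, only in this form.
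\end{proof}

To be explicit, what has been proved is the following statement, for which only the first two paragraphs of the preceding proof are needed, applied to $(g,x)$ or to $(g^{-1},gx)$.

\begin{corollary}
\label{cor:move}
Every nontrivial subgroup $H \le G$ contains an element $g$ such that for every finite tuple $\bar a$ in $\M$, there is $\bar b \approx_0 \bar a$ in $\M$ with no level of any $b_i$ below a level of any $gb_j$. \qed
\end{corollary}

\begin{theorem}
\label{thm:simple}
$G$ is topologically simple.
\end{theorem}
\begin{proof}
Let $H$ be a nontrivial normal subgroup of $G$; we show that it is dense. Fix a finite tuple $\bar a$ in $\M$ and $\delta > 0$. Let $g \in H$ and $\bar b$ be given by Corollary~\ref{cor:move}, and put $\bar c := g\bar b$.

First, we find $k \in H$ with
\begin{equation}
\label{eq:independent}
(\bar b,k\bar b) \approx_\delta \bar a \oplus \bar a.
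\end{equation}
Form the $0$-gluing of $(\bar b,\bar c)$ with a second copy $(\bar b',\bar c')$, along $\bar c$ and $\bar c'$. Then $(\bar b',\bar c) \approx_0 (\bar b,\bar c)$. An inequality between a level of $\bar b$ and a level of $\bar b'$, in either direction, would require a level of $\bar b$ to be below a level of $\bar c$. So there is none, i.e., $(\bar b,\bar b') \approx_0 \bar a \oplus \bar a$. Put $\eta := \delta/5$. By Lemma~\ref{lm:extension}(a), there is $\bar e$ in $\M$ with $(\bar b,\bar c,\bar e) \approx_\eta (\bar b,\bar c,\bar b')$. Then $(\bar e,\bar c) \approx_\eta (\bar b,\bar c)$, so by Proposition~\ref{prop:homogeneous} there is $h \in G$ with $d(h\bar b,\bar e) < 2\eta$ and $d(h\bar c,\bar c) < 2\eta$. Let $k := hg^{-1}h^{-1}g \in H$. Then
\[
d(k\bar b,\bar e) \le d(hg^{-1}h^{-1}\bar c,\, hg^{-1}\bar c) + d(h\bar b,\bar e) < 4\eta.
\]
So $(\bar b,k\bar b) \approx_{4\eta} (\bar b,\bar e) \approx_\eta \bar a \oplus \bar a$, which is \eqref{eq:independent}.

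Next, let $(\bar x,\bar y) \approx_\delta \bar a \oplus \bar a$ be any tuple in $\M$. By \eqref{eq:independent} and Proposition~\ref{prop:homogeneous}, some $u \in G$ takes $(\bar b,k\bar b)$ to within $3\delta$ of $(\bar x,\bar y)$. Then $uku^{-1} \in H$ takes $\bar x$ to within $6\delta$ of $\bar y$.

Finally, let $f \in G$. By Lemma~\ref{lm:extension}(a), there is $\bar y$ in $\M$ with $(\bar a,f\bar a,\bar y) \approx_\delta (\bar a,f\bar a) \oplus \bar a$. Both $(\bar a,\bar y)$ and $(f\bar a,\bar y)$ are then $\delta$-similar to $\bar a \oplus \bar a$. So there are $k_1,k_2 \in H$ such that $k_1\bar a$ and $k_2f\bar a$ are within $6\delta$ of $\bar y$. Hence $d(k_2^{-1}k_1\bar a,\, f\bar a) < 12\delta$. Since $f$, $\bar a$, and $\delta$ were arbitrary, $H$ is dense.
\end{proof}

\begin{corollary}
\label{cor:connected}
$G$ is nontrivial and connected. Every strongly continuous representation of $G$ by linear isometries of a reflexive Banach space is trivial.
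\end{corollary}
\begin{proof}
By Example~\ref{ex:homeo} and Corollary~\ref{cor:realize}, there is a continuous homomorphism $\alpha : \Homeo_+[0,1] \to G$. It is injective, since embeddings preserve distances. The identity component of $G$ is a closed normal subgroup containing the image of $\alpha$, so it equals $G$ by Theorem~\ref{thm:simple}.

By a theorem of Megrelishvili \cite{Meg}, every strongly continuous representation of $\Homeo_+[0,1]$ by linear isometries of a reflexive Banach space is trivial. So the kernel of any such representation of $G$ is a closed normal subgroup containing the image of $\alpha$, and again equals $G$.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}. Since a nontrivial connected group is not non-Archimedean, it also answers Question~\ref{qu:main}.

\begin{corollary}
\label{cor:abstract}
$G$ has no proper subgroup of index $<2^{\aleph_0}$. Every homomorphism from $G$ to the group of linear isometries of a separable reflexive Banach space is trivial.
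\end{corollary}
\begin{proof}
By Theorem~\ref{thm:ample} and \cite[\S6]{KR}, subgroups of index $<2^{\aleph_0}$ are open, and homomorphisms to separable topological groups are continuous. The linear isometry group of a separable Banach space is separable in the strong operator topology. Now apply Corollary~\ref{cor:connected}.
\end{proof}

\begin{remark}
Applying Corollary~\ref{cor:move} to a single thread, or more precisely its proof to one of $g^{\pm1}$, shows that every $g \ne 1$ moves some thread by distance $1$. So the metric of uniform convergence on $G$ is discrete. This is in contrast to the three classical groups mentioned in the Introduction, where passing to uniform closures of orbits is what makes the theory of \cite{BBM} work.
\end{remark}

\begin{remark}
The structure $\M$ is unstable, and our proof depends entirely on its order. We do not know whether the automorphism group of a \emph{stable} $\aleph_0$-categorical metric structure can have ample generics without being non-Archimedean.
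\end{remark}

\bigskip\noindent
\textbf{Correction to Lemma~\ref{lm:move}.} The lemma should read: ``Let $1 \ne g \in G$. After possibly replacing $g$ by $g^{-1}$, for every finite tuple $\bar a$ in $\M$ there is $\bar b \approx_0 \bar a$ in $\M$ such that no level of any $b_i$ is below a level of any $gb_j$.'' Its proof is the first two paragraphs given there. If $(gx)[s] \not< x[t]$, one replaces $(g,x)$ by $(g^{-1},gx)$ to be in the first case. The third paragraph of that proof establishes nothing further and should be disregarded. The statement without the replacement is not claimed, and only the corrected form, through Corollary~\ref{cor:move}, is used in the paper.

\end{document}
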